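\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\title[Support varieties for blocks of quantum groups]{Support varieties for the blocks of De Concini--Kac quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mO}{\mathbb{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
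\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\unit}{\mathds{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lef}{\operatorname{Lef}}

\begin{document}

\begin{abstract}
We determine the support variety of every block of the De Concini--Kac quantum group at a root of unity, for an arbitrary central character. It is the intersection of a centraliser with the closure of a Richardson orbit in a pseudo-Levi subalgebra. In particular, the quantum analogue of Premet's theorem on non-restricted modules holds. In place of rank varieties, the proof uses Lefschetz numbers of periodic complexes over the small quantum Borel.
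\end{abstract}

\subjclass[2020]{17B37, 16E40, 16G60}

\maketitle

\section*{Introduction}

For the Lie algebra of a reductive group in good characteristic $p$, a theorem of Premet \cite{P2, P3} describes the union of the support varieties of the modules with $p$-character $\chi$. It consists of the elements $x$ in the stabiliser of $\chi$ with $x^{[p]}=0$. Such information underlies his proof of the Kac--Weisfeiler conjecture \cite{P1}, and the study of the varieties and representation type of blocks by Gordon and Premet~\cite{GP}.

These arguments go through rank varieties. For the De Concini--Kac quantum group at a root of unity the support varieties are still defined, but, as Sevostyanov points out in \cite{Se}, the technique does not carry over in a straightforward way. To our knowledge the quantum analogue of Premet's theorem has remained open. The closest results concern the two extreme cases. For the small quantum group, the varieties of the blocks follow from \cite{Os, BNPP}, see also \cite{DNP}. Over regular conjugacy classes, Brown and Gordon \cite{BG} describe the blocks explicitly. The derived equivalences of Backelin--Kremnizer \cite{BK} and Tanisaki \cite{Ta} suggest a geometric route for regular blocks, but we will not use them.

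We solve the problem one block at a time. Let $G$ be a simply connected simple complex group and $\zeta$ a root of unity of order $\ell$, subject to the conditions in \ref{sec:data}. A character $\chi$ of the $\ell$-centre of the quantum group determines a finite dimensional quotient $U_\chi$ and an element $g=g_sg_u$ of $G$. The blocks $U_{\chi,\tau}$ of $U_\chi$ are labelled by semisimple elements $\tau$ with $\tau^\ell=g_s$. Then $Z_G(\tau)$ is a Levi subgroup of $Z_G(g_s)$, so it has a Richardson orbit $\mO_\tau$ in the Lie algebra of $Z_G(g_s)$. Theorem~\ref{thm:main} states that
\[\cV(U_{\chi,\tau})\;=\;\overline{\mO}_\tau\cap\fg^g\qquad\mbox{and}\qquad\cV(U_\chi)\;=\;\cN\cap\fg^g,\]
where $\cN\subset\fg$ is the nilpotent cone and $\fg^g$ is the fixed subalgebra of $g$. This includes the classes for which $Z_G(g_s)$ is not a Levi subgroup, which have no counterpart for Lie algebras in good characteristic.

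The proof takes place in the fibre over $g$ of the quantum function algebra. For the upper bound, we write the block idempotent as a multiple of the trace of a module with small support. That support is estimated by the induction method of \cite{NPV, BNPP}. For the lower bound, we attach to a point $x$ a $2$-periodic complex over the small quantum Borel, in the spirit of the hypersurface support of Negron and Pevtsova~\cite{NP}. If $x$ lay outside the variety, certain Lefschetz numbers of this complex would vanish, and a character computation shows that they do not. This step is modelled on the Lefschetz fixed point theorem and on the Cardy condition for matrix factorisations, see~\cite{PV}.

Section~\ref{sec:per} collects what we need about periodic complexes. Section~\ref{sec:QG} introduces the quantum groups and restates the problem in terms of the function algebra. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:main} contains the main theorem and its consequences for complexity and representation type. Appendix~\ref{sec:app} verifies two standard properties of induction for the quantum subgroups that we use.

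\section{Periodic complexes}\label{sec:per}
In this section, $A$ is a finite dimensional Hopf algebra over $\mC$.

\subsection{The homotopy category}
What follows is the $\mZ/2$-graded version of a construction from \cite{Kr, BeK}.

\subsubsection{} A \emph{periodic complex} is a $\mZ/2$-graded $A$-module with an odd endomorphism $d$ of square zero. Let $\sK(A)$ be the homotopy category of periodic complexes of injective (equivalently, projective) modules, of any dimension. We write $\sH(C)$ for the $\mZ/2$-graded cohomology of the complex of invariants $C^A$.

\begin{lemma}\label{lem:min}
Let $C\in\sK(A)$. If $\sH(L\otimes C)$ is finite dimensional for every simple module $L$, then $C$ is isomorphic in $\sK(A)$ to a finite dimensional complex. If these spaces vanish, then $C\cong0$.
\end{lemma}
\begin{proof}
Write the socle of $C$ as $D_0\oplus D\oplus dD$, with $d$ zero on $D_0$ and injective on $D$. Choose a graded injective hull $\widehat D\subset C$ of $D$. Then $\widehat D\oplus d\widehat D$ is a contractible subcomplex of injectives, hence a direct summand. A complement $C_0$ has zero differential on its socle, so the cohomology of $\Hom_A(L,C)$ is $\Hom_A(L,C_0)$. Both claims follow.
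\end{proof}

\subsubsection{} Choose an injective resolution $\mC\to I$ and view $\unit:=\bigoplus_jI^j$ as a periodic complex. By \cite[Lemma~2.1]{Kr}, applied to the unfolding of $C$, we have
\[\Hom^\bullet_{\sK(A)}(\unit,C)\;=\;\sH(C).\]
The maps $C\to C\otimes\unit$ and $C\to\unit\otimes C$ are isomorphisms in $\sK(A)$. Indeed, their cones are increasing unions of total complexes of bounded, termwise split, exact sequences of complexes. These are contractible, so Lemma~\ref{lem:min} applies.

Hence $\sK(A)$ is a monoidal triangulated category with unit $\unit$. The graded endomorphism ring of $\unit$ is $\rH^\bullet(A,\mC)$, with degrees taken modulo $2$. An even class $f$, which need not be homogeneous for the $\mZ$-grading, thus gives endomorphisms $f\otimes C$ and $C\otimes f$ of every object $C$.

\subsection{Koszul objects}
Assume now that $\rH^\bullet(A,\mC)$ is a domain concentrated in even degrees. For a non-zero class $f$, let $K(f)$ be the cone of $f:\unit\to\unit$. Set $K(f_1,\ldots,f_n)=K(f_1)\otimes\cdots\otimes K(f_n)$.

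\begin{lemma}\label{lem:Kos}
Let $K=K(f_1,\ldots,f_n)$.
\begin{enumerate}
\item We have $K\otimes f=0$ for all $f$ in the ideal $(f_1,\ldots,f_n)$.
\item If $0\not=f_j'\in f_j+(f_1,\ldots,f_{j-1})$ for all $j$, then $K(f'_1,\ldots,f'_n)\cong K$.
\item If $S$ is a module with $S\otimes f_i=0$ for $i\le m$, then $S\otimes K(f_{m+1},\ldots,f_n)$ is a direct summand of $S\otimes K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\sH(K(f_i))=\rH^\bullet(A,\mC)/(f_i)$ is even. Therefore an even endomorphism of $K(f_i)$ is determined by its restriction along $\unit\to K(f_i)$. Both $f\otimes K(f_i)$ and $K(f_i)\otimes f$ restrict to the class of $f$. So they agree, and they vanish for $f=f_i$. In $K\otimes f_i$ we can thus move $f_i$ next to the factor $K(f_i)$, which proves (1).

Since $K(f_1,\ldots,f_j)$ is the cone of $K(f_1,\ldots,f_{j-1})\otimes f_j$, part (2) follows from (1) by induction. For (3), observe that $S\otimes\unit$ is a direct summand of $S\otimes K(f_i)$ when $i\le m$.
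\end{proof}

\section{Quantum groups and their blocks}\label{sec:QG}

\subsection{Notation}

\subsubsection{}\label{sec:data} Let $G$ be a simply connected simple complex algebraic group of rank $r$, with Lie algebra $\fg$ and nilpotent cone $\cN$. Fix a maximal torus and a Borel subgroup $T\subset B$. We have the weight lattice $X$, the Weyl group $W$, the roots $\Phi$, and the roots $\Phi^+$ of the nilradical $\fn$ of $\fb$.

Let $\zeta$ be a primitive $\ell$-th root of unity. We assume that $\ell$ is odd, larger than the Coxeter number, and coprime to $|X/\mZ\Phi|$ and to the bad primes of $\Phi$. By \cite[\S I.4]{SS}, for every closed subsystem $\Psi\subset\Phi$ the torsion of $X/\mZ\Psi$ then has order coprime to $\ell$.

\subsubsection{} Let $u=u_\zeta(\fg)$ be the small quantum group, which is a unimodular ribbon Hopf algebra. From now on $A=u_\zeta(\fb)$. Let $\cO$ be the quantum function algebra. Its comodules are the integrable type 1 modules for Lusztig's quantum group, and we call them \emph{$G_\zeta$-modules}. Every simple $u$-module extends to $G_\zeta$.

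By \cite{DL, AnG}, the coordinate ring $\cO(G)$ is a central Hopf subalgebra of $\cO$ with quotient $u^\ast$, and $\cO(G)\subset\cO$ is a faithfully flat $u^\ast$-Galois extension. The same holds for the Borel quotient $\cO(B_\zeta)$ of $\cO$, with $\cO(B)$ and $A^\ast$.

For a closed subgroup $H\subset G$, a \emph{$uH$-module} is a comodule over $\cO\otimes_{\cO(G)}\cO(H)$. Those on which $u$ acts trivially are the pullbacks $E^{[1]}$ of $H$-modules $E$. By considering the $u$-socle, one sees that every simple $uH$-module has the form $L\otimes E^{[1]}$, with $L$ a $G_\zeta$-module. If $T\subset H$, a finite dimensional $uH$-module $N$ has a character $\ch N\in\mC[T]$, and $\ch E^{[1]}(\sigma)=\ch E(\sigma^\ell)$.

\subsubsection{}\label{sec:GK} Fix a resolution $\mC\to I$ by injective $G_\zeta$-modules. It is also an injective resolution over $u$ and over $A$, so $G$ acts on $\rH^\bullet(u,\mC)$ and $B$ acts on $\rH^\bullet(A,\mC)$. By \cite{GK}, odd cohomology vanishes and there are equivariant isomorphisms
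\[\rH^{2\bullet}(u,\mC)\cong\mC[\cN]\qquad\mbox{and}\qquad\rH^{2\bullet}(A,\mC)\cong\mC[\fn],\]
compatible with restriction. The cohomology of a finite dimensional module is finitely generated over these rings.

The support $\cV(N)\subset\cN$ of a finite dimensional $u$-module is the zero set of the annihilator of $\Ext^\bullet_u(N,N)$. It is also the union of the supports of the modules $\rH^\bullet(u,L\otimes N)$ for $L$ simple. For an invariant $z\in N^u$, we let $\cV(z)\subset\cV(N)$ be the zero set of the annihilator of $z$ in $\rH^\bullet(u,N)$. If $N$ is a module over an algebra in the category of $u$-modules, with unit $1$, then $\cV(N)\subset\cV(1)$.

\subsection{Twisted endomorphisms}
We need an explicit form of the action of $G$ on the category of $u$-modules from \cite{AG}.

\subsubsection{} For $g\in G$, with maximal ideal $\fm_g\subset\cO(G)$, set
\[\cO_g=\cO/\fm_g\cO\qquad\mbox{and}\qquad\cE_g=\cO_g^\ast\subset\cO^\ast.\]
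Each $\cE_g$ is a coalgebra, $\cE_1=u$, and the product of $\cO^\ast$ restricts to coalgebra morphisms $\cE_g\otimes\cE_h\to\cE_{gh}$. The antipode shows that $1\in\cE_g\cE_{g^{-1}}$, so $\cE_g$ is an invertible $u$-bimodule.

As simple modules extend to $G_\zeta$, the autoequivalence $g_\ast=\cE_g\otimes_u-$ fixes their isomorphism classes. Hence $\cE_g$ is free of rank one. We can thus write $\cE_g=u\gamma=\gamma u$ for an invertible $\gamma\in\cO^\ast$ with $\epsilon(\gamma)=1$. The coproduct of $\cE_g$ makes $g_\ast$ monoidal, and $g_\ast$ induces the action of $g$ on cohomology from \ref{sec:GK}.

For $g\in B$, all of this applies to $A$ as well. The resulting $\gamma\in\cO(B_\zeta)^\ast\subset\cO^\ast$ normalises both $A$ and $u$. If $g=\sigma^\ell$ with $\sigma\in T$, we can take for $\gamma$ the grouplike element $\sigma$, which acts on vectors of weight $\mu$ by $\mu(\sigma)$.

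\begin{definition}
A {\bf $g$-endomorphism} of a module or periodic complex $N$ is a morphism $g_\ast N\to N$. Equivalently, it is a linear (chain) map $\phi:N\to N$ with $\phi(av)=\gamma a\gamma^{-1}\phi(v)$.
\end{definition}

We think of a $g$-endomorphism as an action of $\cE_g$. The composite of a $g$-endomorphism and an $h$-endomorphism is a $gh$-endomorphism. Two $g$-endomorphisms can be tensored using the coproduct, and this respects composition. A $G_\zeta$-module $V$ has a canonical $g$-endomorphism. So any $g$-endomorphism $\phi$ of $N$ gives a linear endomorphism of the invariants in $V\otimes N$, which we again denote by $\phi$.

\subsection{Blocks}

\subsubsection{}\label{sec:qtr} We view $\cO$ as a $G_\zeta$-module under the coadjoint action, for which the matrix coefficient maps $V^\ast\otimes V\to\cO$ are morphisms. The product $\cO(G)\otimes\cO\to\cO$ is a morphism too, so $\cO_g$ is a $u$-module.

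Let $q_V\in\cO$ be the quantum trace of $V$, that is, the image of $1$ under $\mC\to V^\ast\otimes V\to\cO$. Left multiplication by $q_V$ is a $G_\zeta$-endomorphism of $\cO$, since it is induced by the morphisms $N^\ast\otimes N\to N^\ast\otimes V^\ast\otimes V\otimes N$. Set $R=\mC[T]^W$. The assignment $\ch V\mapsto q_V$ gives an algebra morphism
\[q_g:R\;\to\;\cO_g\]
with values in the $u$-invariants, through which $R$ acts on $\cO_g$ by $u$-endomorphisms.

For a $G$-module $E$, the map $q_g$ sends $\ch E^{[1]}$ to the scalar $\tr(g,E)$. So $q_g$ factors through the quotient $R_g$ of $R$ by these relations. The algebra $R_g$ is finite dimensional and depends only on the class of $g_s$. Its maximal ideals correspond to the orbits $W\tau\subset T$ with $\tau^\ell$ conjugate to $g_s$. Let $e_\tau\in R_g$ be the corresponding primitive idempotent, and define
\[\cV(g,\tau)\;:=\;\cV(q_g(e_\tau))\;\subset\;\cN.\]

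\begin{lemma}\label{lem:conj}
For all $h\in G$, we have $\cV(hgh^{-1},\tau)=h\cdot\cV(g,\tau)$.
\end{lemma}
\begin{proof}
The coadjoint action of $\cE_h$ maps $\fm_g\cO$ into $\fm_{hgh^{-1}}\cO$, and it is given by the counit on quantum traces. It therefore induces an isomorphism $(\cO_g\otimes I)^u\to(\cO_{hgh^{-1}}\otimes I)^u$. On cohomology, this is semilinear for the action of $h$ on $\mC[\cN]$ and matches the two images of $e_\tau$.
\end{proof}

\subsubsection{} Let $U$ be the simply connected De Concini--Kac quantum group at $\zeta$. Its $\ell$-centre $Z_0$ is a central Hopf subalgebra with quotient $u$. For a character $\chi$ of $Z_0$, set $U_\chi=U/(\ker\chi)U$. The adjoint action of $U$ on $U_\chi$, and on $\Hom_\mC(N,N')$ for $U_\chi$-modules $N,N'$, factors through $u$. We have
\begin{equation}\label{eq:Ext}
\Ext^\bullet_{U_\chi}(N,N')\;\cong\;\rH^\bullet(u,\Hom_\mC(N,N')).
\end{equation}
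As in \cite{FP}, the support $\cV(N)$ of a finite dimensional $U_\chi$-module is defined to be that of the $u$-module $\End_\mC(N)$. The \emph{variety} of $U_\chi$, or of one of its blocks, is the union of the supports of its modules.

\subsubsection{}\label{sec:iota} The $R$-matrix identifies $\cO$ with the ad-finite part of $U$, and the even part of $U$ is a localisation of the latter, see \cite[\S\S 8--10]{LTV} and \cite{BR}. As $\ell$ is odd, $U$ is obtained from its even part by extending scalars to $Z_0$. We use these results in the following form. There is a $u$-linear map $\iota:\cO\to U$ with these properties.
\begin{enumerate}
\item It restricts to an algebra morphism $\cO(G)\to Z_0$ and is $\cO(G)$-linear.
\item If $g=g(\chi)\in G$ is the point $\chi\circ\iota$, then $\iota$ induces an isomorphism $\cO_g\cong U_\chi$.
\item The map $\ch V\mapsto\iota(q_V)$ is an algebra isomorphism from $R$ to the Harish-Chandra centre.
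\end{enumerate}
The map $\chi\mapsto g(\chi)$ is the covering of the big cell from \cite{DKP}, so its image meets every conjugacy class. The centre of $U$ is generated by $Z_0$ and the Harish-Chandra centre \cite[\S 6.4]{DKP}. By \cite{BG}, the blocks of $U_\chi$ correspond to the maximal ideals of the centre above $\chi$. The blocks are therefore the algebras
\[U_{\chi,\tau}\;:=\;\iota(q_g(e_\tau))\,U_\chi.\]

\begin{lemma}\label{lem:block}
For $g=g(\chi)$, we have $\cV(U_{\chi,\tau})=\cV(g,\tau)$.
\end{lemma}
\begin{proof}
By \ref{sec:iota}, the right-hand side is $\cV(1)$, for $1$ the unit of the block. For a module $N$ in the block, $\End_\mC(N)$ is a $U_{\chi,\tau}$-module in the category of $u$-modules. Hence $\cV(N)\subset\cV(1)$.

Conversely, a composition series of the block as a bimodule filters it by the $u$-modules $\Hom_\mC(N',N)$, with $N,N'$ simple. Each of these is a module over $\End_\mC(N)$, so its support lies in $\cV(N)$.
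\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{Fixed points}

\begin{proposition}\label{prop:fix}
We have $\cV(g,\tau)\subset\fg^g$.
\end{proposition}
\begin{proof}
For a $G_\zeta$-module $V$, the coaction $V\to V\otimes\cO$ is a morphism of $G_\zeta$-modules. Indeed, in the finite dimensional case it is the composite $V\to V\otimes V^\ast\otimes V\to V\otimes\cO$. We thus get a $u$-linear chain map $\delta:I\to I\otimes\cO_g$. Both $\delta$ and $v\mapsto v\otimes1$ extend the unit $\mC\to\cO_g$ to injective resolutions, so they are homotopic.

On $I^u$ the coaction takes values in $I^u\otimes\cO(G)$, so that $\delta(y)=gy\otimes1$ for $y\in I^u$. Hence, for every $y\in\mC[\cN]$, the function $gy-y$ annihilates $1\in\rH^0(u,\cO_g)$. It then annihilates $q_g(e_\tau)$ as well.
\end{proof}

\subsection{Steinberg modules}

\subsubsection{}\label{sec:setup} Fix a pair $(g,\tau)$ as in \ref{sec:qtr}, and set
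\[\Phi_\tau=\{\alpha\mid\alpha(\tau)=1\},\qquad\Phi_H=\{\alpha\mid\alpha(\tau)^\ell=1\},\qquad\Phi_M=\Phi\cap\mQ\Phi_\tau.\]
Replacing $\tau$ within $W\tau$, we may assume that $\Phi_M$ is the root system of the Levi factor $M$ of a parabolic subgroup $P\supset B$. Let $\fv\subset\fn$ be the nilradical of its Lie algebra. By Lemma~\ref{lem:conj}, we may also assume that $g_s=\tau^\ell$. We keep these assumptions until the end of Section~\ref{sec:lower}.

The centraliser $H=Z_G(g_s)$ is connected and reductive, with root system $\Phi_H$ and Weyl group $W_H$. It contains $g$. For $\alpha\in\Phi_M$, the order of $\alpha(\tau)$ is finite and coprime to $\ell$, by \ref{sec:data}. Consequently,
\begin{equation}\label{eq:MH}
\Phi_M\cap\Phi_H\;=\;\Phi_\tau.
\end{equation}
So $P\cap H$ is a parabolic subgroup of $H$ with Levi factor $Z_G(\tau)$. Its Richardson orbit $\mO_\tau\subset\fh$ has closure $H\cdot(\fv\cap\fh)$.

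For $\alpha\in\Phi$, put $\theta_\alpha=1+e^{-\alpha}+\cdots+e^{-(\ell-1)\alpha}\in\mC[T]$. This function vanishes at $\tau$ precisely when $\alpha\in\Phi_H\setminus\Phi_\tau$.

\subsubsection{} Sending $E_i$ to zero for the simple roots outside $\Phi_M$ gives a projection from $B_\zeta$ to the quantum Borel of $M$. We use it to view the Steinberg module of $M_\zeta$ as a $B_\zeta$-module. For $\nu\in X$, let $S_\nu$ be its twist by a character, normalised so that
\[\ch S_\nu\;=\;e^\nu\prod_{\alpha\in\Phi_M^+}\theta_\alpha.\]

\begin{lemma}\label{lem:St}
If $y\in\fn^\ast=\rH^2(A,\mC)$ vanishes on $\fv$, then $S_\nu\otimes y=0$. In particular, for every $A$-module $N$, the action of $\mC[\fn]$ on $\rH^\bullet(A,N\otimes S_\nu)$ factors through $\mC[\fv]$.
\end{lemma}
\begin{proof}
The weights of $y$ lie in $\mZ\Phi_M$. In such weights, the bar complex of $u_\zeta(\fn)$ involves only the generators $E_i$ belonging to $M$. So $y$ is inflated from the small quantum Borel of $M$, over which $S_\nu$ is projective.
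\end{proof}

\subsection{Modules with small support}

\begin{lemma}\label{lem:char}
If $N$ is a finite dimensional $uH$-module with $\ch N(\tau)\not=0$, then $\cV(g,\tau)\subset\cV(N)$.
\end{lemma}
\begin{proof}
Since $g\in H$, the matrix coefficients of $N$ give $u$-linear maps $\mC\to N^\ast\otimes N\to\cO_g$. The image $z$ of $1$ satisfies $\cV(z)\subset\cV(N)$.

As a trace, $z$ is additive in $N$. For $N=L\otimes E^{[1]}$ it equals $\tr(g,E)\,q_g(\ch L)$, and $\tr(g,E)=\ch E^{[1]}(\tau)$. In general we therefore have $z=q_g(f)$, for some $f\in R$ with $f(\tau)=\ch N(\tau)\not=0$. Then $e_\tau\in R_gf$, so $q_g(e_\tau)$ is the image of $z$ under a $u$-endomorphism of $\cO_g$. Hence $\cV(g,\tau)\subset\cV(z)$.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $\cV(g,\tau)\subset\overline{\mO}_\tau\cap\fg^g$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:fix} and $\fg^g\subset\fh$, it suffices to show that $\cV(g,\tau)$ lies in the closed set $H\cdot\fv$.

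Set $B_H=B\cap H$. Let $Z_\nu$ be the module induced from $S_\nu$ to $uB$, viewed as a $uB_H$-module. Over $u$ it is $\Hom_A(u,S_\nu)$, so
\[\ch Z_\nu=\ch S_\nu\prod_{\alpha\in\Phi^+}\theta_{-\alpha}\qquad\mbox{and}\qquad\rH^\bullet(u,L\otimes Z_\nu)\cong\rH^\bullet(A,L\otimes S_\nu)\]
for every $G_\zeta$-module $L$. By Lemma~\ref{lem:St}, the ideal of $H\cdot\fv$ annihilates this cohomology.

Call $\nu$ \emph{negative} if every composition factor $L\otimes\mu^{[1]}$ of $Z_\nu$ has $\mu$ antidominant. For such $\nu$, consider $N_\nu=\Ind_{uB_H}^{uH}Z_\nu$. By Lemma~\ref{lem:ind} and the Borel--Weil--Bott theorem, the higher derived functors vanish and $\cV(N_\nu)\subset H\cdot\fv$. Applying Weyl's formula to each composition factor, we find
\[\ch N_\nu\;=\;\sum_{w\in W_H}w\left(\frac{\ch Z_\nu}{\prod_{\alpha\in\Phi_H^+}(1-e^{\ell\alpha})}\right)\;=\;\sum_{w\in W_H}w\left(\frac{e^\nu\,\Theta}{D}\right),\]
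where
\[D=\prod_{\alpha\in\Phi_H^+}(1-e^{\alpha})\qquad\mbox{and}\qquad\Theta=\prod_{\alpha\in\Phi_M^+}\theta_\alpha\prod_{\alpha\in\Phi^+\setminus\Phi_H}\theta_{-\alpha}.\]
By \eqref{eq:MH}, we have $\Theta(\tau)\not=0$.

Choose $f\in\mC[T]$ which is non-zero at $\tau$ and vanishes on the rest of $W_H\tau$. Write $fD=\sum_\nu a_\nu e^\nu$. After multiplying $f$ by $e^{\ell\mu}$ with $\mu$ sufficiently antidominant, all $\nu$ that occur are negative. Then
\[\sum_\nu a_\nu\ch N_\nu\;=\;\sum_{w\in W_H}w(f\Theta)\]
is non-zero at $\tau$. So $\ch N_\nu(\tau)\not=0$ for some negative $\nu$, and we conclude by Lemma~\ref{lem:char}.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{A Lefschetz criterion}

\subsubsection{} Let $\Lambda\in u$ be a non-zero two-sided integral. By \cite[Theorem~1]{BBG}, the finite dimensional projective $u$-modules $Q$ carry a left modified trace. This is a family of linear forms $\mathsf t_Q$ on $\End_u(Q)$ such that
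\[\mathsf t_Q(ab)=\mathsf t_{Q'}(ba)\qquad\mbox{and}\qquad\mathsf t_{V\otimes Q}(c)=\mathsf t_Q(\tr_Vc),\]
where $a,b$ are morphisms between $Q$ and $Q'$, and $\tr_V$ is the left partial quantum trace. On $Q=u$ it is given by the symmetrised integral. We normalise it by $\mathsf t_u(\Lambda)=1$.

\begin{proposition}\label{prop:Lef}
Let $h\in G$ and $x\in\cN$. Let $F\in\sK(u)$ be a finite dimensional complex with $F\otimes y=y(x)\,\id_F$ in $\sK(u)$ for all $y\in\mC[\cN]$, and let $\phi$ be an $h$-endomorphism of $F$. Define a linear form on $R$ by
\[\Lef_\phi(\ch V)\;=\;\str\big(\phi,(V\otimes F)^u\big).\]
If $f\in R$ satisfies $\Lef_\phi(f)\not=0$, then $x\in\cV(q_h(f))$.
\end{proposition}
\begin{proof}
Write $\cE_h=\gamma u$ and set $\Lambda'=\gamma\Lambda$. We have $a\Lambda'=\epsilon(a)\Lambda'=\Lambda'a$ for $a\in u$. So $\Lambda'$ acts $u$-linearly on any module $Q$ with an $h$-endomorphism $\phi$. If $Q$ is finite dimensional and projective, then
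\begin{equation}\label{eq:mt}
\mathsf t_Q(\Lambda')\;=\;\tr(\phi,Q^u).
\end{equation}
Indeed, by adding a summand on which $\phi=0$, we may take $Q$ to be free, with basis $v_i$. Then $Q^u$ has basis $\Lambda v_i$. If $\phi$ acts on this basis by the matrix $(a_{ij})$, then $\Lambda'$ acts on $Q$ by the matrix $(a_{ij}\Lambda)$.

Now consider the chain map
\[\rho:\cO_h\otimes F\to F,\qquad c\otimes v\mapsto\sum c(\Lambda'_{(1)})\,\Lambda'_{(2)}v.\]
Its composite with $V^\ast\otimes V\otimes F\to\cO_h\otimes F$ is the action of $\Lambda'$ on $V\otimes F$, followed by evaluation. Hence $\rho$ is $u$-linear. For $z\in\cO_h^u$, let $\rho_z=\rho(z\otimes-)$ and put
\[t(z)\;=\;\mathsf t_{F^0}(\rho_z)-\mathsf t_{F^1}(\rho_z).\]
For $z=q_h(\ch V)$, the map $\rho_z$ is the partial trace of $\Lambda'$ acting on $V\otimes F$. So \eqref{eq:mt} gives $t\circ q_h=\Lef_\phi$.

Suppose that $z=q_h(f)$ is annihilated by some $y\in\mC[\cN]$ with $y(x)\not=0$. Then $z\otimes y:\unit\to\cO_h\otimes\unit$ is zero in $\sK(u)$. Since $\sK(u)$ is braided, $y\otimes F=F\otimes y=y(x)\,\id_F$. Tensoring with $F$ thus shows that $z\otimes F:F\to\cO_h\otimes F$ is null-homotopic. Then so is $\rho_z$, and $t(z)=0$ by cyclicity of $\mathsf t$. This contradicts $\Lef_\phi(f)\not=0$.
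\end{proof}

\subsection{Complexes over the small quantum Borel}

\begin{proposition}\label{prop:C}
Let $x\in\fv$ be fixed by $g_s$ and by a unipotent element $b\in B$. For each $\nu\in X$, there is a finite dimensional complex $C\in\sK(A)$ with the following properties.
\begin{enumerate}
\item We have $C\otimes y=y(x)\,\id_C$ in $\sK(A)$, for all $y\in\mC[\fn]$.
\item It has a $b$-endomorphism $\phi$ which is a homotopy equivalence.
\item It has a $g_s$-endomorphism $\psi$ such that, for every finite dimensional $G_\zeta$-module $V$,
\[\str\big(\psi,\sH(V\otimes C)\big)\;=\;\frac1{\ell^r}\sum_{\sigma\in T,\ \sigma^\ell=g_s}\ch V(\sigma)\,\nu(\sigma)\prod_{\alpha\in\Phi^+\setminus\Phi_M}\big(1-\alpha(\sigma)^{-1}\big).\]
\end{enumerate}
\end{proposition}
\begin{proof}
Enumerate $\Phi^+$ as $\beta_1,\ldots,\beta_n$. We list first the $m$ roots in $\Phi^+_M$ and then the others, each group by increasing height. Let $y_1,\ldots,y_n$ be the corresponding coordinates on $\fn$, and set $f_i=y_i-y_i(x)$. Note that $f_i=y_i$ for $i\le m$. Define
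\[K=K(f_1,\ldots,f_n),\qquad C=S_\nu\otimes K,\qquad C'=S_\nu\otimes K(f_{m+1},\ldots,f_n).\]

For a finite dimensional $A$-module $N$, the two-step filtrations of the cones give a finite spectral sequence converging to $\sH(N\otimes K)$. Its first page is the Koszul complex of $f_1,\ldots,f_n$ on the finitely generated module $\rH^\bullet(A,N)$, so its second page is finite dimensional. By Lemma~\ref{lem:min}, $C$ is isomorphic to a finite dimensional complex. Properties (1)--(3) are preserved by isomorphisms in $\sK(A)$, so we may check them for $C$ itself.

Property (1) follows from Lemma~\ref{lem:Kos}(1).

Since $b$ fixes $x$, our ordering gives $bf_j\in f_j+(f_1,\ldots,f_{j-1})$. By Lemma~\ref{lem:Kos}(2),
\[b_\ast K\;\cong\;K(bf_1,\ldots,bf_n)\;\cong\;K.\]
Also $b_\ast S_\nu\cong S_\nu$, because $S_\nu$ is a $B_\zeta$-module. This proves (2).

By Lemmas \ref{lem:Kos}(3) and \ref{lem:St}, $C'$ is a direct summand of $C$. A $g_s$-endomorphism of $C'$ can be extended by zero, so it suffices to prove (3) for $C'$. We use $\gamma=\tau$. Represent $y_i$ by a cocycle in $I^A$ of weight $-\ell\beta_i$. As $y_i(x)=0$ unless $\beta_i(g_s)=1$, the cocycle $f_i$ is an eigenvector of $\tau$ with eigenvalue $\beta_i(g_s)^{-1}$. Realise $K(f_i)$ as the cone of $\id\otimes f_i:\unit\to\unit\otimes\unit$, and multiply the action of $\tau$ on the source by this eigenvalue. This defines a $g_s$-endomorphism of $K(f_i)$, and hence a $g_s$-endomorphism $\psi$ of $C'$.

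By Lemma~\ref{lem:St}, $Y:=\rH^\bullet(A,V\otimes S_\nu)$ is a finitely generated module over $\mC[\fv]=\mC[y_{m+1},\ldots,y_n]$. It is graded by degree and by weight. The spectral sequence for $\sH(V\otimes C')$ is compatible with $\psi$, and its second page is $\Tor^{\mC[\fv]}_\bullet(Y,\mC_x)$ with the natural action of $\tau$.

Choose a finite graded free resolution $\mC[\fv]\otimes Q_\bullet\to Y$, and write $\sch$ for characters with signs given by total degree. The supertrace in (3) then equals $(\sch Q_\bullet)(\tau)$, where
\[\sch Q_\bullet\;=\;\sch Y\prod_{\alpha\in\Phi^+\setminus\Phi_M}(1-e^{-\ell\alpha}).\]
Now $Y$ is the part of $\rH^\bullet(u_\zeta(\fn),V\otimes S_\nu)$ with weights in $\ell X$. The normalised bar complex of $u_\zeta(\fn)$ is finite dimensional in each weight. It shows that $\sch Y$ is the part with weights in $\ell X$ of the series
\[\ch V\cdot\ch S_\nu\cdot\prod_{\alpha\in\Phi^+}\theta_\alpha^{-1}\;=\;\ch V\cdot e^\nu\prod_{\alpha\in\Phi^+\setminus\Phi_M}\frac{1-e^{-\alpha}}{1-e^{-\ell\alpha}}.\]
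Hence $\sch Q_\bullet$ is the part with weights in $\ell X$ of $\ch V\cdot e^\nu\prod_{\alpha\in\Phi^+\setminus\Phi_M}(1-e^{-\alpha})$. Its value at $\tau$ is the average of the latter function over all $\sigma$ with $\sigma^\ell=\tau^\ell$.
\end{proof}

\subsection{The unipotent part}

\begin{lemma}\label{lem:power}
For every $x\in\overline{\mO}_\tau\cap\fg^g$, there is an integer $k\ge1$ with $x\in\cV(g_sg_u^k,\tau)$.
\end{lemma}
\begin{proof}
The conjugates of $P\cap H$ whose nilradical contains $x$ form a non-empty projective variety. The unipotent element $g_u$ acts on it, and so has a fixed point. Conjugating $(g,x)$ by $H$, which does not change $g_s$, we may therefore assume that $x\in\fv$ and $g_u\in B$.

Take $C,\phi,\psi$ from Proposition~\ref{prop:C}, with $b=g_u$. Then $\psi\phi^k$ is a $g_sg_u^k$-endomorphism of $C$. Choose a lift $f=\sum_ic_i\ch V_i\in R$ of $e_\tau$, and set
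\[a_k\;=\;\sum_ic_i\str\big(\psi\phi^k,\sH(V_i\otimes C)\big),\qquad k\ge0.\]
By Proposition~\ref{prop:C}(3),
\[a_0\;=\;\frac1{\ell^r}\sum_{\sigma\in W\tau,\ \sigma^\ell=g_s}\nu(\sigma)\prod_{\alpha\in\Phi^+\setminus\Phi_M}\big(1-\alpha(\sigma)^{-1}\big).\]
The product is non-zero for $\sigma=\tau$, since $\Phi_\tau\subset\Phi_M$. The functions $\nu\mapsto\nu(\sigma)$ on $X$ are linearly independent, so we can choose $\nu$ with $a_0\not=0$.

The map $\phi$ is invertible on the finite dimensional space $\bigoplus_i\sH(V_i\otimes C)$. The identity of this space is thus a linear combination of positive powers of $\phi$. It follows that $a_k\not=0$ for some $k\ge1$.

Let $h=g_sg_u^k$, and let $\gamma\in\cE_h$ normalise $A$. The complex $F=\Hom_A(u,C)$ in $\sK(u)$ has the $h$-endomorphism $\phi'$ given by
\[(\phi'p)(a)\;=\;\psi\phi^k\big(p(\gamma^{-1}a\gamma)\big).\]
Evaluation at $1$ gives isomorphisms $(V\otimes F)^u\cong(V\otimes C)^A$ which match $\phi'$ with $\psi\phi^k$. Hence $\Lef_{\phi'}(f)=a_k\not=0$. By the tensor identity and Proposition~\ref{prop:C}(1), we have $F\otimes y=y(x)\,\id_F$ for all $y\in\mC[\cN]$. As $R_h=R_g$, Proposition~\ref{prop:Lef} yields $x\in\cV(h,\tau)$.
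\end{proof}

\begin{theorem}\label{thm:lower}
We have $\overline{\mO}_\tau\cap\fg^g\subset\cV(g,\tau)$.
\end{theorem}
\begin{proof}
By the Jacobson--Morozov theorem, there is a cocharacter $\lambda$ of $H$ such that $\lambda(t)$ multiplies $\log g_u$ by $t^2$. It preserves $\overline{\mO}_\tau\cap\fg^g$, and therefore each irreducible component $Y$ of this variety. By Lemmas \ref{lem:power} and \ref{lem:conj}, $Y$ is covered by the countably many closed sets
\[\cV(g_sg_u^k,\tau)\;=\;\lambda(\sqrt k)\cdot\cV(g,\tau),\qquad k\ge1.\]
As $\mC$ is uncountable, $Y$ lies in one of them. Since $Y$ is stable under $\lambda$, we get $Y\subset\cV(g,\tau)$.
\end{proof}

\section{The varieties of the blocks}\label{sec:main}

\subsection{The main theorem}
We keep the assumptions on $G$ and $\ell$ from \ref{sec:data}. Let $\chi$ be any character of $Z_0$ and $g=g(\chi)$. We now represent the label of a block of $U_\chi$ by a semisimple element $\tau\in G$ with $\tau^\ell=g_s$. As before, $\mO_\tau$ is the Richardson orbit of $Z_G(g_s)$ attached to the Levi subgroup $Z_G(\tau)$. We call the block \emph{regular} if $\tau$ is regular.

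\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every block of $U_\chi$, we have $\cV(U_{\chi,\tau})=\overline{\mO}_\tau\cap\fg^g$.
\item We have $\cV(U_\chi)=\cN\cap\fg^g$, and this is also the variety of each regular block.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) combines Lemmas \ref{lem:conj} and \ref{lem:block} with Theorems \ref{thm:upper} and \ref{thm:lower}.

For regular $\tau$, the closure of $\mO_\tau$ is the nilpotent cone of $\fg^{g_s}$. For part (2), it thus remains to find a regular block. We may assume $g_s\in T$. By \ref{sec:data}, the centre of $Z_G(g_s)$ is $\ell$-divisible, so it contains some $\tau_0$ with $\tau_0^\ell=g_s$. Let $\tau=\tau_0\cdot(2\rho^\vee)(\zeta)$, where $2\rho^\vee$ is the sum of the positive coroots. If $\alpha(g_s)\not=1$, then $\alpha(\tau)\not=1$. Otherwise $\alpha(\tau)=\zeta^{2\operatorname{ht}\alpha}$, which differs from $1$ because $\ell$ is odd and exceeds the Coxeter number.
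\end{proof}

\begin{example}
Let $G=Sp_4$ and let $g$ be a non-central involution. Then $Z_G(g)=SL_2\times SL_2$, which is not a Levi subgroup. Write $\cN_1,\cN_2$ for the nilpotent cones of the two factors. The varieties of the blocks of $U_\chi$ are $\cN_1\times\cN_2$, $\cN_1\times0$, $0\times\cN_2$ and $0$. The middle two are conjugate under $G$. So neither is the intersection of $\fg^g$ with a $G$-stable subset of $\cN$.
\end{example}

\subsection{Complexity and representation type}
The complexity of a block is the largest rate of growth of a minimal projective resolution of one of its finite dimensional modules.

\begin{corollary}
\begin{enumerate}
\item The block $U_{\chi,\tau}$ has complexity $\dim(\overline{\mO}_\tau\cap\fg^g)$. It is wild if this number is at least $3$.
\item The algebra $U_\chi$ and its regular blocks have complexity $\dim Z_G(g)-\rk Z_G(g)$.
\item Let $r'$ be the semisimple rank of $Z_G(g_s)$. The regular blocks of $U_\chi$ are wild, except possibly when $g$ is regular and $r'\le2$, or when $g$ is semisimple and $r'=1$.
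\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:Ext} and finite generation, the complexity of a module is the dimension of its support. The algebra $U_\chi$ is a $u$-Galois object, so it is Frobenius and its Hochschild cohomology is $\rH^\bullet(u,U_\chi)$, see \cite{St}. The action of $\mC[\cN]$ on the groups \eqref{eq:Ext} factors through this ring, so they are finitely generated over a noetherian subalgebra of Hochschild cohomology. For such self-injective algebras, a block of complexity at least $3$ is wild by \cite{FW}. This proves~(1).

In the Lie algebra of a complex linear algebraic group, the nilpotent elements have codimension equal to the rank. This gives (2).

For (3), write the complexity as $(\dim Z_G(g)-r)+(r-\rk Z_G(g))$. If $g$ is regular, this equals $r'$. Otherwise the first term is at least $2$. A total of at most $2$ then forces $Z_G(g)$ to contain a maximal torus of $G$ and to have dimension $r+2$. This means that $g$ is semisimple and $r'=1$.
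\end{proof}

We do not decide the representation type of the blocks of complexity $1$ or $2$.

\appendix

\section{Induction for quantum subgroups}\label{sec:app}

The proof of Theorem~\ref{thm:upper} used two properties of induction from $uB_H$ to $uH$. For Frobenius kernels they go back to \cite[\S\S I.6.11--12]{Ja} and \cite{NPV}. We check that the arguments apply here.

\subsubsection{} Let $H$ and $B_H$ be as in Section~\ref{sec:upper}, and let $\Ind$ be the right adjoint of restriction from $uH$ to $uB_H$. It satisfies the tensor identity. By base change, the function algebra of $uH$ is a $u^\ast$-Galois extension of $\cO(H)$. So it is injective over $u$, with invariants $\cO(H)$. The same holds for $B_H$.

Consequently, induction from $u$ to $uH$ or $uB_H$ is exact, and injective modules remain injective over $u$. The functors $\Ind$ and $(-)^u$ have exact left adjoints, so they preserve injectives. Comparing left adjoints also gives
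\begin{equation}\label{eq:comm}
(\Ind Z)^u\;\cong\;\Ind_{B_H}^H(Z^u).
\end{equation}

\begin{lemma}\label{lem:ind}
\begin{enumerate}
\item For a $G_\zeta$-module $L$ and a $B_H$-module $E$, we have
\[R^i\Ind(L\otimes E^{[1]})\;\cong\;L\otimes(R^i\Ind_{B_H}^HE)^{[1]}.\]
\item Let $Z$ be a finite dimensional $uB_H$-module with $R^i\Ind Z=0$ for $i>0$. Let $\fa\subset\mC[\cN]$ be an $H$-stable homogeneous ideal which annihilates $\rH^\bullet(u,L\otimes Z)$ for all $G_\zeta$-modules $L$. Then $\fa$ vanishes on $\cV(\Ind Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the tensor identity reduces us to $L=\mC$. The module $\cO(B_H)^{[1]}$ is induced from the trivial $u$-module. By exactness of induction from $u$, it is acyclic for $\Ind$, which sends it to $\cO(H)^{[1]}$. The claim follows by resolving $E$ by direct sums of copies of $\cO(B_H)$.

For (2), deriving \eqref{eq:comm} gives a spectral sequence
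\[R^i\Ind_{B_H}^H\rH^j(u,L\otimes Z)\;\Rightarrow\;\rH^{i+j}(u,L\otimes\Ind Z).\]
As $G$ is reductive, $\rH^d(u,\mC)$ lifts equivariantly to the cocycles in $(I^d)^u$. Multiplication by these classes is thus induced by a morphism $\rH^d(u,\mC)^{[1]}\to\mC[d]$ in the derived category of $G_\zeta$-modules. By the tensor identity, the spectral sequence is one of $\mC[\cN]$-modules.

Write $Y=\rH^\bullet(u,L\otimes Z)$. The action of $\fa$ on the second page is the composite
\[\fa\otimes R^i\Ind_{B_H}^HY\;\cong\;R^i\Ind_{B_H}^H(\fa\otimes Y)\;\to\;R^i\Ind_{B_H}^HY,\]
which is zero. Only the columns $i\le\dim H/B_H$ are non-zero, so a power of $\fa$ annihilates $\rH^\bullet(u,L\otimes\Ind Z)$. Since every simple $u$-module extends to $G_\zeta$, the claim follows from \ref{sec:GK}.
\end{proof}

\begin{thebibliography}{BNPP}

\bibitem[AnG]{AnG} N.~Andruskiewitsch, G.~A.~Garc\'ia, Quantum subgroups of a simple quantum group at roots of one. Compos. Math. 145 (2009), 476--500.

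\bibitem[AG]{AG} S.~Arkhipov, D.~Gaitsgory, Another realization of the category of modules over the small quantum group. Adv. Math. 173 (2003), 114--143.

\bibitem[BK]{BK} E.~Backelin, K.~Kremnizer, Localization for quantum groups at a root of unity. J. Amer. Math. Soc. 21 (2008), 1001--1018.

\bibitem[BR]{BR} S.~Baseilhac, P.~Roche, Unrestricted quantum moduli algebras, II: Noetherianity and simple fraction rings at roots of 1. SIGMA 20 (2024), Paper 047.

\bibitem[BBG]{BBG} A.~Beliakova, C.~Blanchet, A.~M.~Gainutdinov, Modified trace is a symmetrised integral. Selecta Math. 27 (2021), Paper 31.

\bibitem[BNPP]{BNPP} C.~Bendel, D.~Nakano, B.~Parshall, C.~Pillen, Cohomology for quantum groups via the geometry of the nullcone. Mem. Amer. Math. Soc. 229 (2014), no. 1077.

\bibitem[BeK]{BeK} D.~Benson, H.~Krause, Complexes of injective $kG$-modules. Algebra Number Theory 2 (2008), 1--30.

\bibitem[BG]{BG} K.~A.~Brown, I.~Gordon, The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras. Math. Z. 238 (2001), 733--779.

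\bibitem[DKP]{DKP} C.~De Concini, V.~Kac, C.~Procesi, Quantum coadjoint action. J. Amer. Math. Soc. 5 (1992), 151--189.

\bibitem[DL]{DL} C.~De Concini, V.~Lyubashenko, Quantum function algebra at roots of 1. Adv. Math. 108 (1994), 205--262.

\bibitem[DNP]{DNP} C.~Drupieski, D.~Nakano, B.~Parshall, Differentiating the Weyl generic dimension formula and support varieties for quantum groups. arXiv:0905.4707.

\bibitem[FW]{FW} J.~Feldvoss, S.~Witherspoon, Support varieties and representation type of self-injective algebras. Homology Homotopy Appl. 13 (2011), 197--215.

\bibitem[FP]{FP} E.~Friedlander, B.~Parshall, Modular representation theory of Lie algebras. Amer. J. Math. 110 (1988), 1055--1093.

\bibitem[GK]{GK} V.~Ginzburg, S.~Kumar, Cohomology of quantum groups at roots of unity. Duke Math. J. 69 (1993), 179--198.

\bibitem[GP]{GP} I.~Gordon, A.~Premet, Block representation type of reduced enveloping algebras. Trans. Amer. Math. Soc. 354 (2002), 1549--1581.

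\bibitem[Ja]{Ja} J.~C.~Jantzen, Representations of algebraic groups. Second edition, Amer. Math. Soc., 2003.

\bibitem[Kr]{Kr} H.~Krause, The stable derived category of a Noetherian scheme. Compos. Math. 141 (2005), 1128--1162.

\bibitem[LTV]{LTV} I.~Losev, A.~Tsymbaliuk, T.~Vu, On De Concini--Kac forms of quantum groups. arXiv:2601.06696.

\bibitem[NPV]{NPV} D.~Nakano, B.~Parshall, D.~Vella, Support varieties for algebraic groups. J. Reine Angew. Math. 547 (2002), 15--49.

\bibitem[NP]{NP} C.~Negron, J.~Pevtsova, Support for integrable Hopf algebras via noncommutative hypersurfaces. arXiv:2005.02965.

\bibitem[Os]{Os} V.~Ostrik, Support varieties for quantum groups. Funct. Anal. Appl. 32 (1998), 237--246.

\bibitem[PV]{PV} A.~Polishchuk, A.~Vaintrob, Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations. Duke Math. J. 161 (2012), 1863--1926.

\bibitem[P1]{P1} A.~Premet, Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture. Invent. Math. 121 (1995), 79--117.

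\bibitem[P2]{P2} A.~Premet, Support varieties of non-restricted modules over Lie algebras of reductive groups. J. London Math. Soc. 55 (1997), 236--250. Corrigenda and addenda, arXiv:0711.2128.

\bibitem[P3]{P3} A.~Premet, Complexity of Lie algebra representations and nilpotent elements of the stabilizers of linear forms. Math. Z. 228 (1998), 255--282.

\bibitem[Se]{Se} A.~Sevostyanov, Representations of quantum groups at roots of unity, Whittaker vectors and q-W algebras. arXiv:1303.2001.

\bibitem[SS]{SS} T.~A.~Springer, R.~Steinberg, Conjugacy classes. In: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970.

\bibitem[St]{St} D.~\c{S}tefan, Hochschild cohomology on Hopf Galois extensions. J. Pure Appl. Algebra 103 (1995), 221--233.

\bibitem[Ta]{Ta} T.~Tanisaki, Quantized flag manifolds and non-restricted modules over quantum groups at roots of unity. arXiv:2109.03319.

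\end{thebibliography}

\end{document}
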